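\documentclass[amssymb,aps]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{$N=4$ and $N=8$ Supersymmetric Non-local Gas Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrable supersymmetrizations of the non-local gas equation are known for $N=1$ and $N=2$. We construct them for $N=4$ and $N=8$. The $N=4$ system is bi-Hamiltonian and has a local hierarchy at all negative orders. It reduces to the $N=2$ system of Das and Popowicz, which therefore also extends to negative orders, contrary to their conclusion. The $N=8$ system is based on the octonions. We obtain its general solution, linearize it by a canonical transformation and construct infinitely many supersymmetric local charges in involution. We also prove that $N=8$ is maximal for Hamiltonians of this type with linearly realized supersymmetry.
\end{abstract}

\maketitle

\section{Introduction}

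The non-local gas equation, or Gurevich--Zybin system \cite{gz,bd,pavlov},
\begin{equation}
u_t=-uu_x+(\partial^{-1}v),\qquad v_t=-(uv)_x, \label{gas}
\end{equation}
governs the velocity $u$ and the density $v$ in a one dimensional model of dark matter. It is bi-Hamiltonian, and a Casimir functional of its second structure starts a hierarchy of local flows of negative order \cite{bd}. It can be linearized by a reciprocal transformation and is equivalent to the two component Hunter--Saxton system \cite{pavlov}. Das and Popowicz \cite{dp} found bi-Hamiltonian extensions of (\ref{gas}) with $N=1$ and $N=2$ supersymmetry. They argued that for $N=2$ the second structure has no Casimir functional, so that the negative orders are lost.

Apart from the trivial susy-B extensions, which exist for any $N$ \cite{bdp}, the later work on this system known to us stays at $N\leq2$. The closest concerns the $N=2$ Hunter--Saxton equation \cite{pop,agz,ll}, for which Lenells and Lechtenfeld \cite{ll} also remarked that the negative hierarchy does not seem to survive. For the KdV equation there is an $N=4$ hierarchy \cite{di}. Beyond $N=4$ the superconformal algebras have no central extension \cite{kvdl}, and the $N=8$ KdV equation of \cite{crt} uses a bracket which violates the Jacobi identity. Here we show that (\ref{gas}) has a bi-Hamiltonian $N=4$ extension, that both the $N=4$ and the $N=2$ systems have infinite local negative hierarchies, and that there is an exactly solvable $N=8$ extension with a genuine Poisson bracket.

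In section {\bf II} we construct the $N=4$ system, its two Hamiltonian structures and its local charges. In section {\bf III} we reduce it to the $N=2$ system of \cite{dp}. In section {\bf IV} we construct and solve the $N=8$ system and derive the obstruction to $N>8$. Section {\bf V} contains a summary.

\section{$N=4$ Supersymmetrization}

We begin with notation common to $N=2,4,8$. Let
\begin{equation}
D_i=\frac{\partial}{\partial\theta_i}+\theta_i\partial,\qquad D_iD_j+D_jD_i=2\delta_{ij}\partial,\qquad i,j=1,\dots,N.
\end{equation}
Left multiplication by the imaginary units of the complex numbers, quaternions or octonions gives $N-1$ real antisymmetric $N\times N$ matrices with $\gamma^m\gamma^n+\gamma^n\gamma^m=-2\delta^{mn}$. Put $\Gamma^\mu=(1,\gamma^m)$, $\mu=0,\dots,N-1$. For any unit vector $\xi$ the $N$ vectors $\xi\Gamma^\mu$ form an orthonormal basis, so that
\begin{equation}
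\Gamma^\mu_{ij}\Gamma^\mu_{kl}+\Gamma^\mu_{kj}\Gamma^\mu_{il}=2\delta_{ik}\delta_{jl}. \label{fierz}
\end{equation}
We identify vectors $A_m$ and $J_\mu$ with the matrices $A_m\gamma^m$ and $J_\mu\Gamma^\mu$. Conditions such as $A\neq0$ refer to the numerical part of a Grassmann valued field.

We call a bosonic superfield $U$ a {\em velocity multiplet} if
\begin{equation}
D_iD_jU=\delta_{ij}U_x+\gamma^m_{ij}\,{\cal A}_mU,\qquad {\cal A}_m=\frac1N\gamma^m_{ij}D_iD_j. \label{constraint}
\end{equation}
With $\Psi_i=D_iU$, $A={\cal A}U$ and $J=(U_x,A)$ we then have
\begin{equation}
D_iU=\Psi_i,\qquad D_i\Psi_j=J_{ij},\qquad D_iJ_\mu=(\Gamma^\mu\Psi_x)_i. \label{multiplet}
\end{equation}
The last relation follows from $D_i^2\Psi_j=\Psi_{j,x}$, since for fixed $i$ the matrix $\Gamma^\mu_{ij}$ is orthogonal. By (\ref{fierz}) and the Clifford relations, the rules (\ref{multiplet}) represent the supersymmetry algebra without further conditions. Hence the values $u,\psi,a$ of $U,\Psi,A$ at $\theta=0$ are arbitrary. These are the standard $(1,N,N-1)$ multiplets \cite{pt}. We also use the contact vector fields, for which
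\begin{equation}
K_X=X\partial+\tfrac12(D_iX)D_i,\qquad [D_i,K_X]=\tfrac12(D_iD_jX)D_j,\qquad K_XX=XX_x, \label{contact}
\end{equation}
and $[K_X,K_Y]=K_{[X,Y]}$ with $[X,Y]=K_XY-X_xY$.

In the rest of this section $N=4$. We choose the $\gamma^m$ so that
\begin{equation}
2{\cal A}_1=D_1D_2-D_3D_4,\qquad 2{\cal A}_2=D_1D_3+D_2D_4,\qquad 2{\cal A}_3=D_1D_4-D_2D_3,
\end{equation}
which gives $\gamma^m\gamma^n=-\delta^{mn}+\epsilon^{mnp}\gamma^p$. The density will belong to a {\em current multiplet}, that is, a triplet of bosonic superfields $R_m$ with
\begin{equation}
D_iR_m=(\gamma^mG)_i,\qquad D_iG_j=\delta_{ij}T+(R_x)_{ij},\qquad D_iT=G_{i,x}. \label{current}
\end{equation}
The letters $R,G,T,J$ will also denote the values at $\theta=0$. By (\ref{multiplet}), $A$ is a current multiplet with $G=\Psi_x$ and $T=U_{xx}$. More generally, with $\Omega=D_1D_2D_3D_4$ we have the operator identity
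\begin{equation}
D_iD_j(\partial^2+\Omega)=\delta_{ij}\partial(\partial^2+\Omega)+2\gamma^m_{ij}\partial^2{\cal A}_m .
\end{equation}
Thus, for any bosonic superfield $f$, the superfield $X=\frac12(\partial^2+\Omega)f$ is a velocity multiplet with ${\cal A}X=\partial^2{\cal A}f$. Cancelling $\partial^2$, we see that ${\cal A}f$ is a current multiplet with $T=\frac12(\partial^2+\Omega)f$.

The two kinds of multiplets are dual under the pairing
\begin{equation}
\langle X,R\rangle=\int\mathrm{d}x\,\left(XT+DX\cdot G-{\cal A}X\cdot R\right)\big|_{\theta=0}.
\end{equation}
This is supersymmetric, because $D_k$ of the integrand equals $(XG_k-R_{ki}D_iX)_x$. Moreover,
\begin{equation}
\langle X,{\cal A}f\rangle=\int\mathrm{d}Z\,Xf,\qquad \int\mathrm{d}Z=\frac12\int\mathrm{d}x\,\Omega\big|_{\theta=0}. \label{berezin}
\end{equation}
Indeed, the difference of the two sides is supersymmetric and $f$ is unconstrained, so it can be written as $\int\mathrm{d}Z\,(LX)f$ with $L$ a polynomial in the $D_i$. The coefficient of $\Omega f$ is $X/2$ on both sides. Therefore $LX$ vanishes at $\theta=0$ for every $X$, and hence identically.

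From (\ref{contact}), the commutator $[D_i,[K_X,K_Y]]$ shows that the bracket of two velocity multiplets is again one, with
\begin{equation}
{\cal A}[X,Y]=K_X{\cal A}Y-K_Y{\cal A}X+{\cal A}X\times{\cal A}Y.
\end{equation}
This is the small $N=4$ superconformal algebra \cite{ademollo}. Its coadjoint action is defined by $\langle Y,{\cal L}_XR\rangle=-\langle[X,Y],R\rangle$. By supersymmetry it is enough to find the lowest component, which is read off from the terms containing ${\cal A}Y$:
\begin{equation}
{\cal L}_XR=K_XR+X_xR+{\cal A}X\times R. \label{coadjoint}
\end{equation}
The terms containing $Y$ itself give the $T$ component of ${\cal L}_XR$, which is
\begin{equation}
XT_x+2X_xT-R\cdot{\cal A}X_x+\text{fermions}. \label{tcomp}
\end{equation}
Integration by parts gives $\int\mathrm{d}Z\,YK_Xf=-\int\mathrm{d}Z\,[X,Y]f$. With (\ref{berezin}), this yields the basic identity
\begin{equation}
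{\cal L}_X{\cal A}f={\cal A}K_Xf. \label{basic}
\end{equation}

We now define the $N=4$ non-local gas equation to be
\begin{equation}
\Psi_t=-K_U\Psi+G,\qquad R_t=-{\cal L}_UR. \label{n4}
\end{equation}
Applying $D_i$ to the first equation gives the matrix equation
\begin{equation}
J_t+K_UJ+\tfrac12J^2=T+R_x,\qquad J^2=U_x^2-|A|^2+2U_xA. \label{riccati}
\end{equation}
Every term is a combination of the $\Gamma^\mu$, so the constraint (\ref{constraint}) is preserved. The antisymmetric part of (\ref{riccati}) is
\begin{equation}
A_t=-{\cal L}_UA+R_x=\left(R-\tfrac12{\cal A}U^2\right)_x, \label{at}
\end{equation}
and its scalar part at $\theta=0$ integrates to
\begin{equation}
u_t=-uu_x+(\partial^{-1}v),\qquad v=T+\tfrac12\left(u_x^2+|a|^2+\psi_x\cdot\psi\right). \label{density}
\end{equation}
In the bosonic limit the remaining equations are
\begin{equation}
v_t=-(uv-a\cdot R)_x,\qquad a_t=-(ua-R)_x,\qquad R_t=-(uR)_x-a\times R,
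\end{equation}
and (\ref{gas}) is recovered when $a=R=0$.

The equations for $(A,R)$ have the form of a generalized Lagrange top \cite{ratiu}. This, together with the energy dependent spectral problems of \cite{af,pavlov}, suggests the Hamiltonian structures. Define the gradient $\nabla F=(Y,X)$ by $\delta F=\langle Y,\delta A\rangle+\langle X,\delta R\rangle$, and set
\begin{equation}
{\cal D}_1\begin{pmatrix}Y\\X\end{pmatrix}=-\begin{pmatrix}{\cal A}X_x\\ {\cal A}Y_x+{\cal L}_XA\end{pmatrix},\qquad
{\cal D}_2\begin{pmatrix}Y\\X\end{pmatrix}=\begin{pmatrix}{\cal A}Y_x\\ -{\cal L}_XR\end{pmatrix}. \label{structures}
\end{equation}
In the variables $A$ and $M=R+\lambda A$ the gradient is $(Y-\lambda X,X)$, and ${\cal D}_2+\lambda{\cal D}_1$ becomes diagonal:
\begin{equation}
\delta A={\cal A}(Y-\lambda X)_x,\qquad \delta M=-\left({\cal L}_XM+\lambda^2{\cal A}X_x\right). \label{pencil}
\end{equation}
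The first block is constant, and antisymmetric by (\ref{berezin}). The second is a Lie--Poisson structure plus a constant term. That term is a cocycle, since $[X,Y]_x=K_XY_x-K_YX_x$ and (\ref{basic}) give
\begin{equation}
{\cal A}[X,Y]_x={\cal L}_X{\cal A}Y_x-{\cal L}_Y{\cal A}X_x .
\end{equation}
The Jacobi identity therefore holds for every $\lambda$, so ${\cal D}_1$ and ${\cal D}_2$ are compatible Hamiltonian structures.

Let $B$ and $\tilde B$ be the velocity multiplets defined by ${\cal A}B=R-\frac12{\cal A}U^2$ and ${\cal A}\tilde B={\cal A}(UB+\frac13U^3)$. They involve $\partial^{-1}$, which in non-local Hamiltonians we treat formally, as in \cite{bd,dp}. Consider
\begin{equation}
H_2=\langle U,R\rangle-\frac16\int\mathrm{d}Z\,U^3,\qquad
H_3=-\frac12\int\mathrm{d}Z\,B^2+\frac1{12}\int\mathrm{d}Z\,U^4 .
\end{equation}
By (\ref{berezin}), $\nabla H_2=(B,U)$ and $\nabla H_3=(\tilde B,-B)$. Equation (\ref{at}) reads $A_t={\cal A}B_x$, while
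\begin{equation}
{\cal A}\tilde B_x-{\cal L}_BA={\cal A}\left((UB)_x+U^2U_x-K_BU\right)={\cal A}K_U\left(B+\tfrac12U^2\right)={\cal L}_UR .
\end{equation}
Thus the $N=4$ system is bi-Hamiltonian,
\begin{equation}
\begin{pmatrix}A_t\\R_t\end{pmatrix}={\cal D}_1\nabla H_3={\cal D}_2\nabla H_2 .
\end{equation}

We show next that ${\cal D}_2$ has a Casimir functional. Let $h=1/|R|$, let $h_m$ and $h_{mn}$ denote its derivatives with respect to $R$, and put $\Lambda_m=G\gamma^mG$. The Casimir is
\begin{equation}
H_{-1}[R]=\int\mathrm{d}x\,\left(hT-\tfrac12h_m\Lambda_m+b\cdot R_x\right),\qquad b=\frac{R\times e_1}{|R|(|R|+R_1)}, \label{casimir}
\end{equation}
where $e_1=(1,0,0)$ and $\mathrm{curl}\,b=\mathrm{grad}\,h$. This expression is the monopole coupling of $N=4$ supersymmetric mechanics \cite{il}. Its gradient is regular for all $R\neq0$.

To find the gradient, regard $h$ as a superfield. From (\ref{current}),
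\begin{equation}
D_jh=h_m(\gamma^mG)_j,\qquad D_iD_jh=-\left(h_{mn}\gamma^nGG^{T}\gamma^m+h_mT\gamma^m+h_mR_{n,x}\gamma^n\gamma^m\right)_{ij}.
\end{equation}
The antisymmetric matrix $GG^T$ is $\frac14\Lambda_p\gamma^p$ plus a matrix commuting with all the $\gamma^m$. The latter drops out because $h$ is harmonic. For the same reason $-h_{mn}\gamma^n\gamma^p\gamma^m=2h_{pm}\gamma^m$. Hence $h$ is a velocity multiplet, with
\begin{equation}
{\cal A}_ph=-h_pT-\epsilon_{pnm}R_{n,x}h_m+\tfrac12h_{pm}\Lambda_m. \label{ah}
\end{equation}
Varying $T$, $G$ and $R$ in (\ref{casimir}) now gives $\delta H_{-1}=\langle h,\delta R\rangle$. Furthermore,
\begin{equation}
K_hR+h_xR=\left(\frac{R}{|R|}\right)_x+\frac{\Lambda\times R}{2|R|^3}=-{\cal A}h\times R,
\end{equation}
where the second equality follows from (\ref{ah}). Therefore ${\cal L}_hR=0$, that is, ${\cal D}_2\nabla H_{-1}=0$.

The recursion starting from $H_{-1}$ can be solved to all orders without inverting an operator. Define a current multiplet $P$ by
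\begin{equation}
R+\lambda A=P+\lambda^2{\cal A}\ln|P|, \label{miura}
\end{equation}
where the last term has the form of the $N=4$ Schwarzian derivative \cite{mu}. For $R\neq0$, iteration gives a unique power series $P=R+\lambda A-\lambda^2{\cal A}\ln|R|+\cdots$ with local coefficients. Define local charges by
\begin{equation}
H_{-1}[P]=\sum_{n\geq0}(-\lambda)^nH_{-n-1}. \label{generating}
\end{equation}
If $\delta P={\cal L}_XP$, then (\ref{coadjoint}) gives $\delta\ln|P|=K_X\ln|P|+X_x$. By (\ref{basic}), the corresponding change of $M=R+\lambda A$ is
\begin{equation}
\delta M={\cal L}_XM+\lambda^2{\cal A}X_x. \label{variation}
\end{equation}
The map $P\mapsto M$ is invertible and $H_{-1}[P]$ is invariant under the coadjoint action. Consequently the series (\ref{generating}) is invariant under every variation (\ref{variation}).

Equations (\ref{n4}) and (\ref{at}) say that $M_t$ is such a variation, with $X=\lambda-U$. All the $H_{-n}$ are therefore conserved. Also, by (\ref{pencil}), the series is a Casimir of ${\cal D}_2+\lambda{\cal D}_1$, which means that
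\begin{equation}
{\cal D}_1\nabla H_{-n}={\cal D}_2\nabla H_{-n-1},\qquad n\geq1. \label{lenard}
\end{equation}
The usual argument \cite{magri} gives $\{H_{-m},H_{-n}\}_2=\{H_{-m-n+1},H_{-1}\}_2=0$, and then the first bracket vanishes as well. The local flows (\ref{lenard}) thus commute. The lowest one is
\begin{equation}
U_{t_{-1}}=-\left(1/|R|\right)_x,\qquad R_{t_{-1}}=-{\cal L}_{1/|R|}A .
\end{equation}

It remains to see that the hierarchy does not terminate. Let $X$ be the gradient of (\ref{generating}) with respect to $R$, so that (\ref{variation}) vanishes. Evaluate it at $U=0$ and at the component values $G=0$, $R=e_1$, with $T$ arbitrary. Let $\xi,\alpha$ be the values of $X,{\cal A}_1X$ at $\theta=0$. From (\ref{coadjoint}) and (\ref{tcomp}),
\begin{equation}
\xi_x+\lambda^2\alpha_x=0,\qquad \xi T_x+2\xi_xT-\alpha_x+\lambda^2\xi_{xxx}=0 .
\end{equation}
At $T=0$, $\xi$ is a constant $\xi_0=1+O(\lambda)$. Eliminating $\alpha$, we find that the part of $\xi$ linear in $T$ is $-\lambda^2\xi_0(1+\lambda^4\partial^2)^{-1}T$. The linear part of $\delta H_{-4n-3}/\delta T$ therefore has order exactly $2n$, and infinitely many of the charges are independent.

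\section{$N=2$ Supersymmetrization}

All the structures and functionals of the last section are invariant under the reflection which changes the signs of $\theta_3,\theta_4$ and of the second and third entries of each triplet. At a fixed point the gradient of an invariant functional is also fixed, so all our relations restrict to the fixed fields. These are described by two unconstrained $N=2$ superfields, the values $U,R$ of $U,R_1$ at $\theta_3=\theta_4=0$. For them
\begin{equation}
A=D_1D_2U,\qquad {\cal L}_XR=(XR)_x+\tfrac12DX\cdot DR,\qquad \langle X,R\rangle=-\int\mathrm{d}\overline Z\,XR,
\end{equation}
where $\int\mathrm{d}\overline Z=\int\mathrm{d}x\,D_1D_2|_{\theta=0}$. The equations become
\begin{equation}
A_t=\left(R-UA-\tfrac12\Psi_1\Psi_2\right)_x,\qquad R_t=-(UR)_x-\tfrac12\Psi\cdot DR. \label{n2}
\end{equation}

To compare with \cite{dp}, introduce $\overline U$, $j=\overline U_x$ and $\overline V$ through
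\begin{equation}
U=D_1D_2\overline U,\qquad -R=\overline V-(D_1D_2j)j-\tfrac12(D_1j)(D_2j). \label{dictionary}
\end{equation}
Then $A=-j_x$, $\Psi_1=D_2j$ and $\Psi_2=-D_1j$. The first equation of (\ref{n2}) integrates to $j_t=-(Uj)_x+\overline V$, and the second gives
\begin{equation}
\overline V_t=-(U\overline V)_x+\left[jD_1D_2\overline V+U_x\overline V-\Psi\cdot D\overline V\right]
+\left[j(jj_x)_x-jU_x^2+j\Psi\cdot\Psi_x-U_x\Psi_1\Psi_2\right].
\end{equation}
The two square brackets equal $D_1D_2(j\overline V)$ and $-D_1D_2(j\Psi_1\Psi_2+j^2U_x)$ respectively. Hence
\begin{eqnarray}
\overline U_t&=&-(D_1D_2\overline U)\overline U_x+(\partial^{-1}\overline V),\nonumber\\
\overline V_t&=&-\left(\overline V(D_1D_2\overline U)\right)_x+D_1D_2\left[\overline V\,\overline U_x+(D_2\overline U_x)(D_1\overline U_x)\overline U_x-(D_1D_2\overline U_x)\overline U_x^2\right], \label{dp}
\end{eqnarray}
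which is exactly the $N=2$ system of Das and Popowicz.

The Hamiltonian structures agree as well. The fields $j$ and $-R$ are the variables in which their second structure is diagonal, and that diagonal form is ${\cal D}_2$. Under ${\cal D}_1$, the functional $\int\mathrm{d}\overline Z\,X\overline V$ produces $\delta j=D_1D_2X$ and $\delta R=U_xD_1D_2X-jX_{xx}+\frac12DX_x\cdot Dj$. By (\ref{dictionary}) this means $\delta\overline V=0$. So ${\cal D}_1$ is their constant structure, with off-diagonal entries $D_1D_2\partial^{-1}$.

Contrary to the conclusion of \cite{dp}, the second structure has a Casimir functional, and (\ref{dp}) extends to all negative orders. The charges are generated by $-\int\mathrm{d}\overline Z\,\ln P$, where (\ref{miura}) now reads
\begin{equation}
R+\lambda A=P+\lambda^2\left(\frac{D_1D_2P}{P}-\frac32\frac{(D_1P)(D_2P)}{P^2}\right).
\end{equation}
The first three are
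\begin{equation}
H_{-1}=-\int\mathrm{d}\overline Z\,\ln R,\qquad H_{-2}=\int\mathrm{d}\overline Z\,\frac AR,\qquad
H_{-3}=\frac12\int\mathrm{d}\overline Z\left[\frac{A^2}{R^2}+\frac{(D_1R)(D_2R)}{R^3}\right].
\end{equation}
The component densities are rational, so the formulas hold for either sign of $R$. The Casimir property can be seen directly from ${\cal L}_{1/R}R=-DR\cdot DR/(2R^2)=0$. The proof of independence in section {\bf II} used only fixed fields and applies here too.

For $R=0$, (\ref{n2}) is the $N=2$ Hunter--Saxton equation of \cite{pop,ll}, and (\ref{n4}) is an $N=4$ version of it. Their negative hierarchies follow in the same way on replacing (\ref{miura}) by $A=P+\lambda{\cal A}\ln|P|$ and (\ref{variation}) by $\delta A={\cal L}_XA+\lambda{\cal A}X_x$.

\section{$N=8$ Supersymmetrization}

For $N=8$ the $\gamma^m$ do not close under commutation, and the coadjoint action used above is not available. However, (\ref{riccati}) contains only the square of $J$. We can therefore drop $R$ and let the seven fields $a_m$ carry the density. The $N=8$ non-local gas equation is the equation
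\begin{equation}
\Psi_t=-K_U\Psi \label{n8}
\end{equation}
for a single velocity multiplet. It is manifestly supersymmetric, and it preserves (\ref{constraint}) because $J_t=-K_UJ-\frac12J^2$. In components, with $v=\frac12(u_x^2+|a|^2+\psi_x\cdot\psi)$, it reads
\begin{eqnarray}
u_t&=&-uu_x+(\partial^{-1}v),\nonumber\\
a_{m,t}&=&-\left(ua_m+\tfrac14\psi\gamma^m\psi\right)_x,\nonumber\\
\psi_t&=&-u\psi_x-\tfrac12u_x\psi+\tfrac12a\psi, \label{components}
\end{eqnarray}
and these imply
\begin{equation}
v_t=-\left(uv+\tfrac14\psi a\psi\right)_x .
\end{equation}
The fermions act back on the gas, so this is not a susy-B extension. In the bosonic limit $u$ and $v$ satisfy (\ref{gas}) exactly. Every solution of (\ref{gas}) with $2v>u_x^2$ arises in this way, with $a_1=\sqrt{2v-u_x^2}$ and the other $a_m$ zero. Restricting the octonions $J$ and $\psi$ to a quaternionic subalgebra gives (\ref{n4}) with $R=0$.

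Equations (\ref{components}) are Hamiltonian for the constant structure ${\cal D}=\mathrm{diag}(-\partial,1)$. With left derivatives for the fermions,
\begin{equation}
J_t=-\partial\frac{\delta H}{\delta J},\qquad \psi_t=\frac{\delta H}{\delta\psi},\qquad H=\int\mathrm{d}x\left(uv+\tfrac14\psi a\psi\right). \label{h8}
\end{equation}
The functional $H$ is familiar in other settings. It has the form of an $N=8$ sigma model action with a linear conformal factor \cite{gps}, and of the nonlinear Lorentz generator of the light-cone Green--Schwarz string \cite{gsw}. The string suggests that time evolution is a null rotation, and the superembedding method \cite{sorokin} suggests how to realize it. We now carry this out directly, on the domain $a\neq0$.

The superfields $F_i=\frac12J_{ij}\Psi_j$ satisfy $D_iF_k+D_kF_i=\delta_{ik}(|J|^2+\Psi_x\cdot\Psi)$. This is the integrability condition for a superfield $W$ with
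\begin{equation}
D_iW=\tfrac12J_{ij}\Psi_j,\qquad W|_{\theta=0}=(\partial^{-1}v).
\end{equation}
For $g=\left(\begin{smallmatrix}\alpha&\beta\\ \kappa&\nu\end{smallmatrix}\right)\in SL(2,\mathbb R)$ define
\begin{equation}
\theta'=\alpha\theta+\beta\Psi,\qquad \Psi'=\kappa\theta+\nu\Psi,\qquad x'=\alpha^2x+\alpha\beta(2U-\theta\cdot\Psi)+2\beta^2W. \label{sl2}
\end{equation}
The matrix $S_{ij}=D_i\theta'_j=(\alpha+\beta J)_{ij}$ is invertible, because $SS^T=|S|^2=(\alpha+\beta U_x)^2+\beta^2|A|^2>0$. Direct differentiation gives
\begin{equation}
D_ix'=S_{ij}\theta'_j,\qquad x'_x=|S|^2+\theta'_x\cdot\theta'. \label{conformal}
\end{equation}
So $(x',\theta')$ are new coordinates, and by the chain rule $D_i=S_{ij}D'_j$. It follows that
\begin{equation}
D'_i\Psi'_j=J'_{ij},\qquad J'=(\alpha+\beta J)^{-1}(\kappa+\nu J).
\end{equation}
Since $A^2=-|A|^2$, the matrix $J'$ is a combination of $1$ and $A$, with $A'=A/|S|^2$. Thus $\Psi'$, as a function of $(x',\theta')$, again comes from a velocity multiplet with $a'\neq0$. The pair $(\theta,\Psi)$ transforms linearly, and (\ref{conformal}) determines $x'$ up to a constant. Therefore (\ref{sl2}) is an action of $SL(2,\mathbb R)$ on the fields, up to translations of $x$.

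Now apply $g_t=\left(\begin{smallmatrix}1&t/2\\0&1\end{smallmatrix}\right)$ to arbitrary initial data $U,\Psi,W$. This gives
\begin{equation}
x'=x+t\left(U-\tfrac12\theta\cdot\Psi\right)+\tfrac12t^2W,\qquad \theta'=\theta+\tfrac12t\Psi,\qquad U'(x',\theta',t)=U+tW, \label{solution}
\end{equation}
with $\Psi'=\Psi$. The formula for $U'$ holds because $D_i(U+tW)=S_{ij}\Psi_j$. At fixed $(x,\theta)$ we have
\begin{equation}
\frac{\mathrm{d}x'}{\mathrm{d}t}=U'+\tfrac12\Psi\cdot\theta'=K_{U'}x',\qquad \frac{\mathrm{d}\theta'}{\mathrm{d}t}=\tfrac12\Psi=K_{U'}\theta',
\end{equation}
where $K_{U'}$ is formed in the primed coordinates. Hence $\mathrm{d}/\mathrm{d}t=\partial_t+K_{U'}$, and $\mathrm{d}\Psi'/\mathrm{d}t=0$ is equation (\ref{n8}).

Conversely, for any solution $\Psi$ is constant along the characteristics of $\partial_t+K_U$, which fixes $\theta'$. By (\ref{contact}) the characteristic flow preserves the span of the $D_i$, which gives (\ref{conformal}). So (\ref{solution}) is the general solution, up to the time dependent translation which reflects the constant in $\partial^{-1}v$. For periodic $J,\psi$ with $a\neq0$ it exists for all time.

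To obtain conserved charges we need two properties of (\ref{sl2}). The first is that it acts locally on the components. The new components are the values of $\Psi'$ and $J'$ on the locus
\begin{equation}
0=\theta'_j=\beta\psi_j+\theta_iS_{ij}|_{\theta=0}+O(\theta^2).
\end{equation}
Iteration gives a unique solution $\theta=\theta_*(x)$ in the ideal generated by the eight undifferentiated $\psi_i$. The iteration terminates because the ninth power of this ideal is zero. Along the locus, (\ref{conformal}) gives
\begin{equation}
\mathrm{d}x'=|S|^2\big|_{\theta=\theta_*}\left(1-\theta_{*,x}\cdot\theta_*\right)\mathrm{d}x .
\end{equation}
This factor, as well as $\psi'$ and $J'$, depends on only finitely many derivatives of $J,\psi$. So the pull-back $g^*$ maps local functionals of $J,\psi$ to local functionals. We evaluate these on periodic fields of arbitrary period, which $g$ may change.

The second property is that $g^*$ preserves the Poisson bracket (\ref{h8}). For lower triangular $g$ this is clear, since these are composed of the shifts $J_0\to J_0+\kappa$ and the dilatations $(x,J,\psi)\to(cx,J/c,\psi/\sqrt c)$. Let $\Sigma$ and $\Delta$ be the generators of these two on local functionals, and let $E$ be that of $g_t^*$. Write $u=u_0+\bar J_0x$, where a bar denotes the mean value and $u_0$ is periodic with zero mean. Let $H_0=\int\mathrm{d}x\,(u_0v+\frac14\psi a\psi)$, which is well defined on periodic fields. Its flow is
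\begin{equation}
J_{0,t}=-(u_0J_0)_x+v-\bar v,
\end{equation}
together with the last two equations of (\ref{components}) with $u_0$ in place of $u$. Comparing with (\ref{components}), we find
\begin{equation}
EF=\{F,H_0\}+\bar J_0\,\Delta F+\bar v\,\Sigma F .
\end{equation}
Each of $\{\,\cdot\,,H_0\}$, $\Delta$ and $\Sigma$ is a derivation of the bracket. The coefficients commute with all local functionals, since $\bar J_0$ is a Casimir and $\bar v$ generates translations. Hence $E$ is a derivation, and $g_{-t}^*\{g_t^*F_1,g_t^*F_2\}$ does not depend on $t$. The $g_t$ and the lower triangular matrices generate $SL(2,\mathbb R)$, which proves the property.

Let $y,\hat J,\hat\psi$ be the coordinate and the components obtained from the particular element $\theta'=\Psi$, $\Psi'=-\theta$, $x'=2W$. In the bosonic limit $\mathrm{d}y=2v\,\mathrm{d}x$ and $\hat J=-J^{-1}$, so this extends the reciprocal transformation of \cite{pavlov}. Along (\ref{solution}), $\Psi$ and $W$ are constant while $-\theta$ changes by $-\frac12t\Psi$. In the new variables the $N=8$ equation is therefore
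\begin{equation}
\hat J_{0,t}=-\tfrac12,\qquad \hat a_t=0,\qquad \hat\psi_t=0. \label{linear}
\end{equation}
A supersymmetry transformation shifts $\theta$ by a constant and leaves the values of $\Psi$ and $W$ unchanged. In the new variables it only shifts $\hat\psi$ by a constant. Consequently,
\begin{equation}
I_n=\frac12\int\mathrm{d}y\left(|\partial_y^n\hat J|^2+\partial_y^{n+1}\hat\psi\cdot\partial_y^n\hat\psi\right),\qquad n\geq1,
\end{equation}
are conserved and invariant under all eight supersymmetries. They are local in the original variables. For example, the bosonic part of $I_1$ is $\frac12\int\mathrm{d}x\,|J_x|^2/|J|^6$. Since the transformation is canonical, $I_n$ generates the linear flow $(-1)^{n+1}\partial_y^{2n+1}$ on each new field. These flows are independent and preserve every $I_m$. The $I_n$ are thus independent and in involution.

The operators $(-\partial_y^2)^k\,\mathrm{diag}(-\partial_y,1)$, $k\geq0$, are constant in the new variables. They are therefore compatible, supersymmetric Hamiltonian structures, and $k=0$ is (\ref{h8}). The $I_n$ satisfy the recursion relation for each consecutive pair. The $k$th structure produces (\ref{linear}) from the non-local Hamiltonian $\frac{(-1)^k}{2(2k+1)!}\int\mathrm{d}y\,y^{2k+1}\hat J_0$. So the $N=8$ system is multi-Hamiltonian, in the way found for (\ref{gas}) in \cite{pavlov}.

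Finally, we show that this type of Hamiltonian cannot have more supersymmetry, however many fields are used. Take $d$ bosons $J$ and $d$ fermions $\psi$ with the structure ${\cal D}$. Let $u_x=q\cdot J$ for a unit vector $q\in\mathbb R^d$, let $v=\frac12(|J|^2+\psi_x\cdot\psi)$, and let the supersymmetries act linearly through real matrices,
\begin{equation}
Q_k\psi=L_kJ,\qquad Q_kJ=L_k^T\psi_x,\qquad L_k^TL_l+L_l^TL_k=2\delta_{kl},\qquad k,l=1,\dots,N. \label{class}
\end{equation}
We claim that if $H=\int\mathrm{d}x\,(uv+f)$ is invariant for some differential polynomial $f$ in $J,\psi$, then $N\leq8$.

Assign the dimensions $1,\frac12,1$ to $J,\psi,\partial$. The $Q_k$ are linear and homogeneous, so only the cubic part of $f$ of dimension two matters. It has the form $\frac14\psi\,C(J)\psi$, with $C(J)$ antisymmetric and linear in $J$. We have $Q_ku=L_kq\cdot\psi$ and $Q_kv=\frac12(L_kJ\cdot\psi)_x$. The terms of $Q_kH$ linear in $\psi$ therefore vanish precisely when
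\begin{equation}
C(J)L_kJ=|J|^2L_kq-(q\cdot J)L_kJ. \label{condition}
\end{equation}
For the Hamiltonian (\ref{h8}) this is the identity $a(J_0-a)=|J|^2-J_0(J_0-a)$. The terms cubic in $\psi$ then form a total derivative, since $\gamma^m_{ij}\gamma^m_{kl}-\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ is totally antisymmetric by (\ref{fierz}). So $N=8$ is attained.

Suppose now that (\ref{condition}) holds for $k=1,\dots,9$. Rotating the fermions, we may take $L_9=1$. Then $L_1,\dots,L_8$ are antisymmetric, anticommute and square to $-1$. They generate a copy of the algebra of real $16\times16$ matrices, so $\mathbb R^d$ is an orthogonal sum of irreducible subspaces of dimension $16$. Choose one, ${\cal V}$, on which the projection $q_0$ of $q$ is not zero. Since $9<16$, there is a nonzero $\xi\in{\cal V}$ orthogonal to all nine vectors $L_kq_0$, and hence to all $L_kq$. Define a matrix $s$ by
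\begin{equation}
sJ=C(J)^T\xi+(q\cdot J)\,\xi .
\end{equation}
By (\ref{condition}), $sJ\cdot L_kJ=0$ for all $J$ and $k$. For $k=9$ this says that $s$ is antisymmetric, and for $k\leq8$ that $s$ anticommutes with $L_k$. The same is true of the block $s_0$ of $s$ on ${\cal V}$. The symmetric matrix $\omega=L_1\cdots L_8$ also anticommutes with $L_1,\dots,L_8$, and $\omega^2=1$. Thus $s_0\omega$ commutes with the full matrix algebra on ${\cal V}$, and $s_0$ is a multiple of $\omega$. Being antisymmetric, it vanishes. But then
\begin{equation}
0=\xi\cdot sq_0=|q_0|^2|\xi|^2,
\end{equation}
which is a contradiction. Adding separate multiplets such as $R$ does not change the conclusion, since they can be set to zero in the invariance condition.

\section{Summary}

We have extended the integrable supersymmetrization of the non-local gas equation from $N=2$ to $N=4$ and $N=8$. The $N=4$ system is bi-Hamiltonian. Its second structure has a Casimir functional, from which the single relation (\ref{miura}) generates an infinite local hierarchy of negative order. By reduction, the same holds for the $N=2$ system of \cite{dp}. These charges require $R\neq0$, so they do not reduce to the negative charges of the bosonic and $N=1$ systems.

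The $N=8$ system has the general solution (\ref{solution}), a canonical linearization and infinitely many supersymmetric local charges in involution. Its additional Hamiltonian structures come from the linearization, and we have not found an $N=8$ counterpart of the particular structure ${\cal D}_1$. The value $N=8$ is maximal for Hamiltonians $\int\mathrm{d}x\,(uv+f)$ with the linear supersymmetry (\ref{class}). Nonlinear multiplets are not covered by this bound.

\begin{thebibliography}{99}
\bibitem{gz} A. V. Gurevich and K. P. Zybin, Sov. Phys. JETP {\bf 67}, 1 (1988).
\bibitem{bd} J. C. Brunelli and A. Das, {\em On a non-local gas dynamics like integrable hierarchy}, nlin/0401009.
\bibitem{pavlov} M. V. Pavlov, {\em Gurevich--Zybin system}, nlin/0412072.
\bibitem{dp} A. Das and Z. Popowicz, {\em Supersymmetric non-local gas equation}, nlin/0504043.
\bibitem{bdp} J. C. Brunelli, A. Das and Z. Popowicz, {\em Supersymmetric extensions of the Harry Dym hierarchy}, nlin/0304047.
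\bibitem{pop} Z. Popowicz, {\em A 2-component or $N=2$ supersymmetric Camassa--Holm equation}, nlin/0509050.
\bibitem{agz} H. Aratyn, J. F. Gomes and A. H. Zimerman, {\em Deformations of $N=2$ super-conformal algebra and supersymmetric two-component Camassa--Holm equation}, hep-th/0611192.
\bibitem{ll} J. Lenells and O. Lechtenfeld, {\em On the $N=2$ supersymmetric Camassa--Holm and Hunter--Saxton equations}, arXiv:0809.0077.
\bibitem{di} F. Delduc and E. Ivanov, {\em $N=4$ super KdV equation}, hep-th/9301024; F. Delduc, E. Ivanov and S. Krivonos, hep-th/9510033.
\bibitem{kvdl} V. G. Kac and J. W. van de Leur, {\em On classification of superconformal algebras}, in {\em Strings '88} (World Scientific, 1989).
\bibitem{crt} H. L. Carrion, M. Rojas and F. Toppan, {\em Division algebras and extended $N=2,4,8$ superKdVs}, nlin/0109002.
\bibitem{pt} A. Pashnev and F. Toppan, J. Math. Phys. {\bf 42}, 5257 (2001).
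\bibitem{ademollo} M. Ademollo {\em et al.}, Phys. Lett. B {\bf 62}, 105 (1976).
\bibitem{ratiu} T. Ratiu, Amer. J. Math. {\bf 104}, 409 (1982).
\bibitem{af} M. Antonowicz and A. P. Fordy, J. Phys. A {\bf 21}, L269 (1988).
\bibitem{il} E. Ivanov and O. Lechtenfeld, {\em $N=4$ supersymmetric mechanics in harmonic superspace}, hep-th/0307111.
\bibitem{mu} S. Matsuda and T. Uematsu, Mod. Phys. Lett. A {\bf 5}, 841 (1990).
\bibitem{magri} F. Magri, J. Math. Phys. {\bf 19}, 1156 (1978).
\bibitem{gps} G. W. Gibbons, G. Papadopoulos and K. S. Stelle, Nucl. Phys. B {\bf 508}, 623 (1997).
\bibitem{gsw} M. B. Green, J. H. Schwarz and E. Witten, {\em Superstring Theory}, Vol. 1, Ch. 5 (Cambridge University Press, 1987).
\bibitem{sorokin} D. Sorokin, Phys. Rep. {\bf 329}, 1 (2000).
\end{thebibliography}

\end{document}
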